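\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gw}{\omega}
\newcommand{\monster}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Noetherian graphs with no stable extension\footnote{2020 AMS subject classification 03C45, 05C63, 05C55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There are graphs of arbitrarily large girth which are induced subgraphs of no stable graph, and even of no NIP graph. This answers a question of Halevi, Kaplan, and Shelah. The reason is that the sparse incomparability lemma holds in a structure if and only if the structure is NIP.
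\end{abstract}

\section{Introduction}

Stability enters the theory of infinite graphs in two forms \cite{hks:stable, hks:cliques}. One may require the whole first order theory of a graph to be stable, or merely forbid large half graphs. In this paper, I show that the second form cannot be reduced to the first by adding vertices, even for graphs with no short cycles.

\begin{definition}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item A \emph{half graph of height $n\leq\gw$} in $\Gamma$ consists of vertices $a_i, b_i$ for $i<n$ such that $a_i\mathrel\Gamma b_j$ holds exactly when $i\leq j$;
\item $\Gamma$ is \emph{edge-stable} if for some finite $n$ it has no half graph of height $n$;
\item $\Gamma$ is \emph{stable}, or \emph{NIP}, if its first order theory is.
\end{enumerate}
\end{definition}

\noindent Stable graphs are NIP, and their induced subgraphs are edge-stable. Halevi, Kaplan, and Shelah observed that the shift graph on pairs is edge-stable and not stable, yet it is an induced subgraph of a stable graph. They asked whether \emph{every edge-stable graph is an induced subgraph of a stable graph} \cite[end of Section 2]{hks:cliques}. The answer is negative, and it becomes affirmative after a countable decomposition. Write $H_g$ for the disjoint union of all finite graphs of girth at least $g$, one from each isomorphism type.

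\begin{theorem}
\label{maintheorem}
Let $g\geq 5$.
\begin{enumerate}
\item For every NIP graph $\Gamma$ there is a finite bipartite graph of girth at least $g$ which is not an induced subgraph of $\Gamma$. In particular, the edge-stable graph $H_g$ is an induced subgraph of no NIP graph.
\item Every graph with no half graph of height $\gw$ can be covered by countably many vertex sets, each of which induces a graph that is an induced subgraph of a stable graph. For $H_g$, finitely many sets do not suffice.
\end{enumerate}
\end{theorem}

\noindent As $H_g$ has no cycle of length four, it has no half graph of height three, and it is Noetherian in the sense of Zapletal \cite{z:ngraphs}. Height three is optimal by Example~\ref{twoexample}. For semialgebraic graphs $\Gamma$, item (1) follows from a counting argument based on Warren's bound \cite{warren}. The general case comes from a new characterization of NIP.

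\begin{definition}
Let $M$ be a structure.
\begin{enumerate}
\item A \emph{system} over $M$ is a finite set of variables, each ranging over a finite power of $M$, with a finite list of \emph{constraints} $\phi(z_1, \dots, z_k)$. Here $\phi$ is a formula with parameters in $M$, and $z_1, \dots, z_k$ are distinct variables of the system. The system is \emph{solvable} if some assignment satisfies all its constraints.
\item The \emph{incidence graph} of a system joins each entry of the list to its variables. The \emph{girth} of the system is half the girth of its incidence graph.
\item A \emph{lift} of a system $Z$ is a system $\Pi$ with a map from the variables of $\Pi$ to those of $Z$, which respects their ranges and turns every constraint of $\Pi$ into a constraint of $Z$. The preimages of single variables are the \emph{fibers} of the lift.
\end{enumerate}
\end{definition}

\begin{theorem}
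\label{sparsetheorem}
The following are equivalent for every structure $M$:
\begin{enumerate}
\item $M$ is NIP;
\item for every $g$, every unsolvable system over $M$ has an unsolvable lift of girth at least $g$;
\item every unsolvable system over $M$ has an unsolvable lift of girth at least three.
\end{enumerate}
\end{theorem}

\noindent For finite $M$, item (2) is the sparse incomparability lemma of Ne\v set\v ril and R\"odl \cite{nr:rigid}, in the form used by Feder and Vardi \cite{fv}. Kun and Ne\v set\v ril \cite{kn} obtained a version for relations definable in the rational order. Theorem~\ref{sparsetheorem} identifies all structures in which the lemma holds, though it gives no bound on the size of the lift. The closest characterization of NIP known to me is that of Scow \cite{scow}, which works with the class of all finite ordered graphs.

Here are two more consequences. The first one extends the theorem of Erd\H os on girth and chromatic number \cite{erdos}, which is the case of finite complete graphs $\Gamma$ and $F$.

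\begin{corollary}
Let $\Gamma$ be an NIP graph and let $F$ be a finite graph with no homomorphism to $\Gamma$. There are finite graphs of arbitrarily large girth which have a homomorphism to $F$ and none to $\Gamma$.
\end{corollary}

\noindent For the proof, apply Theorem~\ref{sparsetheorem}(2) to the system with one variable for each vertex of $F$ and one adjacency constraint for each edge.

\begin{corollary}
Let $\mathcal F$ be a finite set of finite graphs. The following are equivalent:
\begin{enumerate}
\item $\mathcal F$ contains a forest;
\item every graph with no subgraph in $\mathcal F$ is an induced subgraph of a stable graph;
\item every graph with no subgraph in $\mathcal F$ is an induced subgraph of an NIP graph.
\end{enumerate}
\end{corollary}

\noindent Example~\ref{forestexample} shows that (1) implies (2), which trivially implies (3). If (1) fails, then for large $g$ the graph $H_g$ has no subgraph in $\mathcal F$, and (3) fails by Theorem~\ref{maintheorem}(1).

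One step of the method resembles an argument in \cite{z:ngraphs}. There, a sequence of vertices of a Noetherian graph is thinned out until every vertex is adjacent to finitely many or to all of its terms. This allows one finite configuration to be amalgamated with almost all members of a sequence of others \cite[Theorem 5.6 and Claim 5.7]{z:ngraphs}. In an NIP structure, a similar dichotomy holds on intervals of an indiscernible sequence. It applies to every formula, including one which says that a finite configuration can be completed. I use this dichotomy in place of the pigeonhole principle in the partite construction of Ne\v set\v ril and R\"odl \cite{nr:short}. Item (2) of Theorem~\ref{maintheorem} adapts the induction on cardinality in \cite[Theorem 2.6]{z:ngraphs}.

The random graph shows that NIP cannot be replaced by simplicity in Theorem~\ref{maintheorem}(1). I do not know whether every such example is universal.

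\begin{question}
Suppose that a graph with a simple theory contains $H_g$ as an induced subgraph. Must it contain every finite graph as an induced subgraph?
\end{question}

The paper is arranged as follows. Section~\ref{observationsection} represents graphs without infinite half graphs by finite sets, and Section~\ref{examplesection} uses such representations to produce stable extensions. Section~\ref{largesection} contains the one step which needs NIP. Section~\ref{girthsection} iterates that step to reach arbitrary girth. Section~\ref{finalsection} derives the theorems above. The proofs of Theorems~\ref{maintheorem}(1) and~\ref{sparsetheorem} do not depend on Sections~\ref{observationsection} and~\ref{examplesection}.

The model theoretic terminology is that of \cite{simon}. Graphs are undirected and have no loops, and acyclic graphs have infinite girth. To say that one graph is an induced subgraph of another always means up to isomorphism.

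\section{First observations}
\label{observationsection}

This section shows that in the absence of infinite half graphs, adjacency is governed by finitely many data attached to each vertex.

\begin{theorem}
\label{supporttheorem}
Let $\Gamma$ be a graph on a set $X$ with no half graph of height $\gw$. There are finite sets $A(x), B(x)$ for $x\in X$ such that for all $x, y\in X$, $x\mathrel\Gamma y$ holds if and only if $|A(x)\cap B(y)|$ is odd.
\end{theorem}

\noindent The proof uses the double limit argument of Grothendieck \cite{grothendieck} and a chain of projections in the style of Amir and Lindenstrauss \cite{al}. Cohen and Shelah \cite{cs} have a related representation for models of stable theories, with countable supports.

\begin{proof}
View $\Gamma$ as a function from $X^2$ to the two element field. Let $\Omega$ be the compact space of ultrafilters on $X$, and identify vertices with principal ultrafilters. For $p, q\in\Omega$ put $\langle p, q\rangle=\lim_{a\to p}\lim_{b\to q}\Gamma(a, b)$.

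\begin{claim}
The pairing is symmetric, and continuous in each variable separately.
\end{claim}

\begin{proof}
Suppose that $\langle p, q\rangle=1$ and $\langle q, p\rangle=0$. By recursion on $n$, choose a vertex $a_n$ with $\langle a_n, q\rangle=1$ which is adjacent to no $b_j$ for $j<n$, and then a vertex $b_n$ with $\langle b_n, p\rangle=0$ which is adjacent to all $a_i$ for $i\leq n$. The candidates for $a_n$ form a set in $p$, and those for $b_n$ form a set in $q$. The result is a half graph of height $\gw$, which is impossible. Continuity in the first variable holds by the definition, and in the second by symmetry.
\end{proof}

\noindent Below, a \emph{submodel} is an elementary submodel of a fixed large $H(\theta)$ containing $X$ and $\Gamma$.

\begin{claim}
\label{projectionclaim}
For every submodel $N$ and every $p\in\Omega$ there is $p'\in\Omega\cap N$ such that $\langle p', q\rangle=\langle p, q\rangle$ for all $q\in\Omega\cap N$.
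\end{claim}

\begin{proof}
I first find a finite set $F\subseteq X\cap N$ such that for $q\in\Omega\cap N$, the value $\langle p, q\rangle$ depends only on the values $\langle a, q\rangle$ for $a\in F$. If there is none, choose $a_n\in X\cap N$ and $q_n, r_n\in\Omega\cap N$ by recursion so that
\begin{itemize}
\item $a_n$ and $p$ have the same pairing with $q_i$, and with $r_i$, for all $i<n$;
\item $\langle a_i, q_n\rangle=\langle a_i, r_n\rangle$ for all $i\leq n$, while $\langle p, q_n\rangle\neq\langle p, r_n\rangle$.
\end{itemize}
A vertex as in the first item exists by the definition of the pairing, and it can be found in $N$ by elementarity. Now $\langle a_i, q_n\rangle+\langle a_i, r_n\rangle=1$ holds exactly when $i>n$. Let $a, q, r\in\Omega$ be the limits of the three sequences along a nonprincipal ultrafilter on $\gw$. Taking the limits in the two possible orders, the sum $\langle a, q\rangle+\langle a, r\rangle$ evaluates to both $0$ and $1$, a contradiction.

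Thus there are $F$ and a function $h\colon 2^F\to 2$, necessarily in $N$, such that $\langle p, q\rangle=h(\langle a, q\rangle\colon a\in F)$ for all $q\in\Omega\cap N$. For $q\in\Omega$, consider the closed set
\[C_q=\{p'\in\Omega\colon\langle p', q\rangle=h(\langle a, q\rangle\colon a\in F)\}.\]
The sets $C_q$ for $q\in\Omega\cap N$ all contain $p$. By elementarity, the whole family $\{C_q\colon q\in\Omega\}$ has the finite intersection property. Its intersection is nonempty and belongs to $N$, so it has an element in $N$.
\end{proof}

Extend the pairing bilinearly to the vector space over the two element field with basis $\Omega$, and let $U$ be the quotient by the radical. The induced form on $U$ is symmetric and nondegenerate. Call a subspace $W$ a \emph{summand} if $U=W\oplus W^\perp$. Summands are nondegenerate, and every finite nondegenerate subspace is a summand.

\begin{claim}
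Every summand $W$ is an orthogonal direct sum of finite subspaces.
\end{claim}

\begin{proof}
Argue by induction on $|W|$, assuming that $W$ is infinite. It is enough to write $W$ as the union of a continuous increasing chain of summands $W_\ga$ of smaller cardinality. Then $W$ is the orthogonal direct sum of $W_0$ and the spaces $W_{\ga+1}\cap W_\ga^\perp$. These are summands to which the induction hypothesis applies.

Suppose that $W$ is countable. If a finite subspace of $W$ has a nonzero vector $v$ in its radical, then adjoining a vector of $W$ not orthogonal to $v$ makes the radical smaller. So every finite subspace of $W$ is contained in a finite nondegenerate one, and the chain exists.

Suppose that $W$ is uncountable, and let $N$ be a submodel with $W\in N$. The space $W\cap N$ is nondegenerate by elementarity. Let $w\in W$. Every element of $U\cap N$ is represented by a finite sum of elements of $\Omega\cap N$. Therefore, Claim~\ref{projectionclaim} provides $u\in U\cap N$ such that $w-u$ is orthogonal to $U\cap N$. The orthogonal projection $w'$ of $u$ to $W$ belongs to $N$, and $w-w'$ is orthogonal to $W\cap N$. It follows that $W\cap N$ is a summand. Now intersect $W$ with a continuous chain of such submodels which have cardinality less than $|W|$ and cover $W$.
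\end{proof}

Apply the claim to $U$, and choose a basis and its dual basis in each finite piece. This yields bases $\{e_s\colon s\in S\}$ and $\{e^*_s\colon s\in S\}$ of $U$ such that $\langle e_s, e^*_t\rangle=1$ exactly when $s=t$. Write the image of a vertex $x$ in $U$ both as $\sum_{s\in A(x)}e_s$ and as $\sum_{s\in B(x)}e^*_s$. Then $\Gamma(x, y)=\langle x, y\rangle$ is the parity of $|A(x)\cap B(y)|$.
\end{proof}

\section{First examples}
\label{examplesection}

A uniform bound on the sets in Theorem~\ref{supporttheorem} is enough for a stable extension.

\begin{example}
\label{boundedexample}
Suppose that a graph $\Gamma$ has a representation as in Theorem~\ref{supporttheorem} in which all sets $A(x), B(x)$ have at most $k$ elements. Then $\Gamma$ is an induced subgraph of a stable graph, whose theory depends only on $k$.
\end{example}

\begin{proof}
Let $Y$ be an infinite set containing all vertices, all elements of the sets $A(x)$ and $B(x)$, and one more point $*$. Read a tuple in $Y^{2k+1}$ as a triple $(y, A, B)$, where $A$ and $B$ are the sets of entries other than $*$ in two blocks of length $k$. Join $(y, A, B)$ to $(y', A', B')$ if $y\neq y'$ and both $|A\cap B'|$ and $|A'\cap B|$ are odd. This graph is definable in the pure set $Y$ with the parameter $*$, so it is stable. Sending each vertex $x$ to a tuple which reads as $(x, A(x), B(x))$ embeds $\Gamma$ as an induced subgraph.
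\end{proof}

\begin{example}
\label{twoexample}
A graph with no half graph of height two is an induced subgraph of a stable graph.
\end{example}

\begin{proof}
In such a graph, two vertices with a common neighbor have the same neighborhood, so distinct neighborhoods are disjoint. Let $A(x)$ be the singleton of the neighborhood of $x$, and let $B(y)$ be the set of neighborhoods containing $y$. Example~\ref{boundedexample} applies with $k=1$.
\end{proof}

\begin{example}
\label{forestexample}
A graph which omits some finite forest as a subgraph is an induced subgraph of a stable graph.
\end{example}

\begin{proof}
This is the familiar labeling of degenerate graphs. Let the forest have $k$ vertices. Every graph of minimum degree at least $k-1$ contains it. Thus, every finite induced subgraph of the given graph can be ordered so that each vertex $x$ has a set $D(x)$ of fewer than $k$ earlier neighbors. Put
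\[A(x)=\{(x, 0)\}\cup(D(x)\times\{1\}),\qquad B(x)=\{(x, 1)\}\cup(D(x)\times\{0\}).\]
The set $A(x)\cap B(y)$ is a singleton if $x, y$ are adjacent, and empty otherwise. Use Example~\ref{boundedexample} and compactness.
\end{proof}

\noindent In the opposite direction, the graph $H_g$ cannot be simplified by a finite partition. This is a standard argument.

\begin{example}
\label{partitionexample}
Let $g\geq 3$. If the vertices of $H_g$ are covered by finitely many sets, then one of the sets contains an induced copy of every finite graph of girth at least $g$.
\end{example}

\begin{proof}
Suppose that there are $r$ sets and that the $i$-th one omits a finite graph $F_i$ of girth at least $g$. Let $F$ be the disjoint union of the graphs $F_i$. By \cite{eh}, there is a finite $|F|$-uniform hypergraph of girth at least $g$ and chromatic number greater than $r$. Place a copy of $F$ on each of its edges. The copies are induced and the resulting graph has girth at least $g$, so it is an induced subgraph of $H_g$. One copy of $F$ lies within a single one of the $r$ sets, a contradiction.
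\end{proof}

\section{Large formulas}
\label{largesection}

In this section and the next, $M$ is an NIP structure whose elements are named by constants, and $\monster$ is a sufficiently saturated elementary extension of it. Every variable ranges over a finite power of $\monster$. The induction on girth must keep track of variables which have not been treated yet, and the following notion serves this purpose.

\begin{definition}
\label{largedefinition}
An \emph{array formula} is a formula whose free variables are arranged in finitely many \emph{rows}. Each row is a finite, possibly empty list of variables with the same range. Let $\phi$ be an array formula with $r$ rows.
\begin{enumerate}
\item Given sequences $I_1, \dots, I_r$ indexed by $\mathbb Q$, a \emph{filling} from these sequences assigns to the $i$-th row a list of terms of $I_i$ with strictly increasing indices, for each $i$;
\item $\phi$ is \emph{large} if there are sequences $I_1, \dots, I_r$ in $\monster$ such that every filling from them satisfies $\phi$.
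\end{enumerate}
\end{definition}

\noindent In particular, a sentence is large exactly when it is true. By compactness, largeness follows from the existence of arbitrarily long finite sequences with the same property. By the Ramsey theorem and compactness, the witnesses to largeness can be taken mutually indiscernible.

\begin{definition}
Let $k\geq 1$.
\begin{enumerate}
\item A \emph{$k$-template} $T$ is a finite linearly ordered set of vertices with a list $e_1, \dots, e_m$ of strictly increasing $k$-tuples of vertices, called edges. The list may contain repetitions. The girth of $T$ is half the girth of the incidence graph between the vertices and the entries of the list.
\item Let $\phi(\bar x, \bar y)$ be an array formula, where $\bar x$ is the first row and has length $k$, and $\bar y$ consists of the remaining rows. Using disjoint copies $\bar y_1, \dots, \bar y_m$ of $\bar y$, put
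\[\phi^T(\bar y_1, \dots, \bar y_m)=\exists (x_v)_{v\in T}\ \bigwedge_{l\leq m}\phi(x_{e_l}, \bar y_l).\]
This is an array formula with one row fewer than $\phi$. Its $i$-th row is the concatenation of the $i$-th rows of $\bar y_1, \dots, \bar y_m$, in this order.
\item $\mathrm C(g)$ is the following statement. For every $k\geq 1$ and every array formula $\phi$ with first row of length $k$, if $\phi^T$ is large for all $k$-templates $T$ of girth at least $g$, then $\phi$ is large.
\end{enumerate}
\end{definition}

\noindent The statement $\mathrm C(g)$ gets stronger as $g$ grows. Every template has girth at least two, so the weakest instance is $\mathrm C(2)$. Its proof rests on the standard bound on alternation.

\begin{fact}
\label{alternationfact}
\textnormal{\cite[Section 2.1]{simon}}
For every formula $\phi(\bar x, \bar y)$ of an NIP theory there is a number $L\geq 1$ with the following property. There are no tuple $\bar a$, infinite indiscernible sequence $\langle \bar c_i\colon i\in\gw\rangle$, and indices $i_1<\dots<i_{2L}$ such that $\phi(\bar a, \bar c_{i_s})$ holds exactly for the even numbers $s$.
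\end{fact}

\begin{proposition}
\label{baseproposition}
$\mathrm C(2)$ holds.
\end{proposition}

\begin{proof}
Suppose that $\phi^T$ is large for every $k$-template $T$. Let $\bar y$ have $r$ rows, and fix $n\geq k$. It is enough to find $a_1, \dots, a_n$ and sequences indexed by $\mathbb Q$ such that $\phi(a_e, \bar c)$ holds for every increasing $k$-tuple $e$ from $\{1, \dots, n\}$ and every filling $\bar c$ of $\bar y$ from these sequences.

Let $L$ be as in Fact~\ref{alternationfact}, and put $N=2L\binom nk$. Let $T$ be the template on $\{1, \dots, n\}$ whose list consists of $N$ consecutive \emph{rounds}, each listing every increasing $k$-tuple once. Let $I_1, \dots, I_r$ be mutually indiscernible sequences witnessing that $\phi^T$ is large.

Call a filling of $\bar y$ from $I_1, \dots, I_r$ a \emph{$t$-filling} if all indices used in it lie in the interval $(t, t+1)$. Choose a filling of $\phi^T$ in which every copy $\bar y_l$ belonging to the $t$-th round receives a $t$-filling. This filling satisfies $\phi^T$. Let $a_1, \dots, a_n$ be witnesses for the existential quantifiers. Then
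\begin{itemize}
\item[$(*)$] for every increasing $k$-tuple $e$ and every $t\in\{1, \dots, N\}$, some $t$-filling satisfies $\phi(a_e, \bar y)$.
\end{itemize}

Say that $t\in\{1, \dots, N\}$ is \emph{bad for $e$} if some $t$-filling fails to satisfy $\phi(a_e, \bar y)$. Fewer than $2L$ numbers are bad for a given $e$. Indeed, suppose that $t_1<\dots<t_{2L}$ are bad for $e$. For odd $s$, pick a $t_s$-filling which fails $\phi(a_e, \bar y)$. For even $s$, use $(*)$ to pick one which satisfies it. Pick an arbitrary $t$-filling for every other natural number $t$. By mutual indiscernibility, the chosen fillings form an indiscernible sequence, and this contradicts the choice of $L$.

By the choice of $N$, some $t$ is bad for no $e$. The points $a_1, \dots, a_n$ and the restrictions of $I_1, \dots, I_r$ to the interval $(t, t+1)$, reindexed by $\mathbb Q$, are as required.
\end{proof}

\section{Doubling the girth}
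\label{girthsection}

It is convenient to allow the constraints of a system to mention a fixed auxiliary array $\bar y$ of further variables, so that they have the form $\phi(z_1, \dots, z_k, \bar y)$. The auxiliary variables are ignored in the definitions of lifts and of girth. Ordinary systems are those in which $\bar y$ has no rows.

Fix such a system $Z$, with variables $z_1, \dots, z_n$ and an auxiliary array with $r$ rows. Every lift $\Pi$ of $Z$ will come with a linear order on each of its fibers $V_1, \dots, V_n$. Since the variables in a constraint of $Z$ are distinct, \emph{each constraint of $\Pi$ has at most one variable in each fiber}.

\begin{definition}
Let $\Pi$ be a lift of $Z$.
\begin{enumerate}
\item For $0\leq j\leq n$, the array formula $\Phi_{\Pi, j}$ is formed as follows. Give the $l$-th constraint of $\Pi$ its own copy $\bar y_l$ of $\bar y$, take the conjunction of all constraints, and existentially quantify the variables in $V_1\cup\dots\cup V_j$. The rows are $V_{j+1}, \dots, V_n$, followed by $r$ rows obtained by concatenating the corresponding rows of $\bar y_1, \bar y_2, \dots$ in this order.
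\item Let $V_j$ be nonempty and let $T$ be a $|V_j|$-template with edges $e_1, \dots, e_m$. The lift $\Pi*_jT$ is the union of copies $\Pi_1, \dots, \Pi_m$ of $\Pi$. The $j$-th fiber of $\Pi_l$ is identified with $e_l$ in the order preserving way, and the copies are otherwise disjoint. The $j$-th fiber of $\Pi*_jT$ is the vertex set of $T$. The other fibers, and the list of constraints, are concatenated in the order of the copies.
\end{enumerate}
\end{definition}

\noindent The operation in (2) is the partite amalgamation of \cite{nr:short}, and the next proposition is the girth estimate that goes with it.

\begin{proposition}
\label{girthproposition}
If $\Pi$ has girth at least $2g$ and $T$ has girth at least $g$, then $\Pi*_jT$ has girth at least $2g$.
\end{proposition}

\begin{proof}
Consider a cycle in the incidence graph of $\Pi*_jT$. I must show that it passes through at least $2g$ constraints. This is clear if all its constraints belong to one copy of $\Pi$. Otherwise, group them into $s\geq 2$ maximal runs of cyclically consecutive constraints from the same copy.

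A variable at which two runs meet belongs to two different copies, so it is a vertex of $T$. These $s$ vertices are distinct. Together with the edges of $T$ corresponding to the runs, they form a closed walk of length $2s$ without backtracking in the incidence graph of $T$. Such a walk contains a cycle, so $s\geq g$. Each run connects two distinct variables of the $j$-th fiber, so it contains at least two constraints.
\end{proof}

\begin{proposition}
\label{liftproposition}
Assume $\mathrm C(g)$. Suppose that $\Phi_{\Pi, n}$ is large for every lift $\Pi$ of $Z$ of girth at least $2g$. Then there are $a_1, \dots, a_n$ and sequences $I_1, \dots, I_r$ in $\monster$ such that every constraint of $Z$ is satisfied by $a_1, \dots, a_n$ together with any filling of $\bar y$ from $I_1, \dots, I_r$.
\end{proposition}

\begin{proof}
The main point is that the quantifiers can be removed one fiber at a time.

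\begin{claim}
For every $j\leq n$ and every lift $\Pi$ of girth at least $2g$, the formula $\Phi_{\Pi, j}$ is large.
\end{claim}

\begin{proof}
Proceed by downward induction on $j$, for all lifts simultaneously. The case $j=n$ is the assumption. Suppose that the claim holds for some $j\geq 1$. Let $\Pi$ be a lift of girth at least $2g$, and put $\psi=\Phi_{\Pi, j-1}$. The first row of $\psi$ is $V_j$. If it is empty, then $\psi$ differs from $\Phi_{\Pi, j}$ only by an empty row, and so it is large.

Otherwise, let $T$ be any $|V_j|$-template of girth at least $g$. The formula $\psi^T$ says that the vertices of $T$ can be evaluated so that, for each edge of $T$, the fibers $V_1, \dots, V_{j-1}$ of the corresponding copy of $\Pi$ can be evaluated to satisfy all constraints of that copy. These fibers are disjoint for distinct copies. Therefore $\psi^T$ is logically equivalent to $\Phi_{\Pi*_jT, j}$. The two formulas also have the same rows, since in both cases the rows are concatenated in the order of the edges of $T$.

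By Proposition~\ref{girthproposition} and the induction hypothesis, $\psi^T$ is large. As $T$ was arbitrary, $\mathrm C(g)$ shows that $\psi$ is large.
\end{proof}

Let $\Pi$ be the lift consisting of one copy of each constraint of $Z$, with no variable shared by two copies. Its incidence graph is a forest, so $\Phi_{\Pi, 0}$ is large. Let $A_1, \dots, A_n, I_1, \dots, I_r$ be the witnessing sequences, and let $a_j$ be any term of $A_j$.

Take a constraint of $Z$ and a filling $\bar c$ of $\bar y$ from $I_1, \dots, I_r$. In the copy of this constraint in $\Pi$, assign $a_j$ to the variable in $V_j$ whenever there is one, and assign $\bar c$ to its copy of $\bar y$. Since $\mathbb Q$ has no endpoints, this extends to a filling of $\Phi_{\Pi, 0}$. That filling satisfies all conjuncts of $\Phi_{\Pi, 0}$, including the given constraint.
\end{proof}

\begin{proposition}
\label{allproposition}
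$\mathrm C(g)$ holds for every $g$.
\end{proposition}

\begin{proof}
In view of Proposition~\ref{baseproposition}, it is enough to derive $\mathrm C(2g)$ from $\mathrm C(g)$. Let $\phi(\bar x, \bar y)$ have first row of length $k$, and suppose that $\phi^T$ is large for all $k$-templates $T$ of girth at least $2g$. Fix $n\geq k$. Let $Z$ be the system with variables $z_1, \dots, z_n$, auxiliary array $\bar y$, and constraints $\phi(z_e, \bar y)$ for all increasing $k$-tuples $e$ from $\{1, \dots, n\}$.

Given a lift $\Pi$ of $Z$, order its variables by placing the fibers one after another. This turns $\Pi$ into a $k$-template of the same girth, and $\Phi_{\Pi, n}$ is the formula $\phi^\Pi$. Thus Proposition~\ref{liftproposition} applies. It provides $a_1, \dots, a_n$ and sequences such that $\phi(a_e, \bar c)$ holds for all increasing $e$ and all fillings $\bar c$ from these sequences. Since $n$ was arbitrary, $\phi$ is large by compactness.
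\end{proof}

\section{Finishing the proofs}
\label{finalsection}

It remains to collect the results.

\begin{proof}[Proof of Theorem~\ref{sparsetheorem}]
Assume (1). Let $Z$ be a system with $n$ variables, all of whose lifts of girth at least $g$ are solvable. View $Z$ as having an auxiliary array with no rows. For every lift $\Pi$ of girth at least $2g$, the formula $\Phi_{\Pi, n}$ is a true sentence, hence large. By Propositions~\ref{allproposition} and~\ref{liftproposition}, $Z$ has a solution in $\monster$, and by elementarity it has one in $M$. This proves (2), which clearly implies (3).

Now suppose that (1) fails, and let $\theta(u, w)$ be a formula with the independence property. The system with the two constraints $\theta(u, w)$ and $\lnot\theta(u, w)$ is unsolvable. In a lift of girth at least three, no pair of variables occurs in two constraints. Such a lift just prescribes truth values of $\theta$ on a set of pairs from a product of two finite sets. It is solvable by the independence property, so (3) fails.
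\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
For (1), let $\Gamma$ be an NIP graph. The system with the two constraints $u\mathrel\Gamma w$ and $\lnot(u\mathrel\Gamma w)$ is unsolvable. By Theorem~\ref{sparsetheorem}, it has an unsolvable lift $\Pi$ of girth at least $g$. Let $F$ be the graph on the variables of $\Pi$ whose edges are the pairs occurring in positive constraints. It is bipartite, with the two fibers as its sides, and it has girth at least $g$. No pair occurs in two constraints, so the pairs in negative constraints are not edges of $F$. An induced copy of $F$ in $\Gamma$ would therefore solve $\Pi$, and so there is no such copy. Since $F$ is an induced subgraph of $H_g$, the second sentence of (1) follows.

For (2), take the sets $A(x), B(x)$ from Theorem~\ref{supporttheorem}. For $k\in\gw$, let $X_k$ be the set of vertices $x$ for which both of these sets have at most $k$ elements. The sets $X_k$ cover all vertices, and by Example~\ref{boundedexample} each of them induces a graph which is an induced subgraph of a stable graph. Finally, suppose that $H_g$ is covered by finitely many sets. By Example~\ref{partitionexample}, one of them contains induced copies of all finite graphs of girth at least $g$. By (1), the graph induced on that set is not an induced subgraph of any NIP graph.
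\end{proof}

\end{document}
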